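\documentclass[letterpaper,11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SV}{\mathsf{S}(V)}
\DeclareMathOperator{\id}{id}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\title{\textbf{A short proof of the coproduct formula for connected
$n$-point functions in quantum field theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Mestre and Oeckl that expresses
connected $n$-point functions through 1-particle irreducible ones. If each
bridge of a Feynman diagram is weighted by a parameter, the connected
functions obey a quadratic differential equation. The formula is the Taylor
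series of its solution. The proof needs neither symmetry factors nor the
expansion of connected functions in trees, and it applies to bosons and
fermions.
\end{abstract}

\section{Introduction}

Much of perturbative quantum field theory is organized around the passage
between connected and 1-particle irreducible (1PI) $n$-point functions.
This is usually described by a Legendre transform or by a sum over trees.
Mestre and Oeckl \cite[Theorem~5]{MeOe:npoint} found a description within
the algebra of field operators. From the coproduct and the inverse
propagator they build a map $Q$, and from $Q$ a recursively defined
sequence of maps $\Lambda^k$. The connected functions are obtained by
evaluating the 1PI functions on the output of these maps.

Their proof takes the sum over trees as known and determines the weight
with which the recursion produces each tree. It has five lemmas. These show
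that all trees occur, find the weights when every vertex has an external
leg, factorize $\Lambda^k$, reach general trees by attaching auxiliary legs,
and show that the relevant trees have no symmetries. The extensions to
graphs with loops \cite{MeOe:loop,MeOe:review,Mes:graphs} also rest on an
induction with external legs. Brouder and Patras \cite{BrPa:1pi} generalize
the construction to states with initial correlations, using bipartite
trees.

In this article we prove the formula in two steps, starting from the
Feynman expansion itself. Let $\omega_t$ be the sum of the connected
diagrams, with a factor $t$ for each bridge. Cutting one bridge gives
\[
 \partial_t\omega_t=(\omega_t\tens\omega_t)\circ Q .
\]
Differentiating this equation repeatedly gives the recursion for
$\Lambda^k$, by the product rule. The theorem is then Taylor's formula from
$t=0$, where only 1PI diagrams remain, to $t=1$. We never have to identify
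the terms of $\Lambda^k$ with graphs. Their interpretation as weighted trees
comes out as a corollary.

Both steps have precedents. In terms of generating functions, the equation
above is the Hamilton--Jacobi equation that forms the tree part of
Polchinski's equation \cite{Pol:flow,BrKe:mayer}. Zhao
\cite[Theorem~3.6]{Zha:burgers} showed that it governs the formal Legendre
transform. Equations of this type for sums over graphs appear in work of
Artamkin \cite{Art:graphs}, and the removal of an edge also underlies a
recent induction formula of Schwarz for 1PI graphs \cite{Sch:induction}.
Passing from a polynomial differential equation to a linear system for the
powers of its solution is Carleman's linearization \cite{Car:lin}. The
closest precedent is in \cite{MeOe:npoint} itself. Its Proposition~12 is our
differential equation written coefficient by coefficient, and a footnote
there suggests cutting edges as another way to prove one of the five
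lemmas. In that paper, however, the proposition is reached after the
theorem, through a further long induction. Our contribution is to prove the
equation first, directly on Feynman diagrams, and to observe that the
theorem follows from it by differentiation.

Section~\ref{sec:basics} fixes the definitions.
Section~\ref{sec:conn1pi} contains the theorem and its proof.
Section~\ref{sec:recrel} recovers the other recursion relations of
\cite{MeOe:npoint}. Section~\ref{sec:ext} treats trees, modified 1PI
functions and fermions, and Section~\ref{sec:concl} concludes.

\section{Basic definitions}
\label{sec:basics}

We write $\phi(x)$ for the field operators. The label $x$ comprises position
and all indices, and $\int\xd x$ includes the sum over the latter. Fields
are bosonic until Section~\ref{sec:fermions}, where the signs for fermions
are supplied.

\subsection{Feynman graphs and $n$-point functions}

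A theory is given by a propagator and an interaction. The Feynman
propagator $G_F$ is symmetric and has an inverse $G_F^{-1}$, so that
\begin{equation}
 G_F(u,v)=\int\xd y\,\xd z\,G_F(u,y)\,G_F^{-1}(y,z)\,G_F(z,v).
\label{eq:inv}
\end{equation}
The interaction is a sum of terms
\[
 g_\kappa\int\xd u_1\cdots\xd u_{d_\kappa}\,
 \nu_\kappa(u_1,\dots,u_{d_\kappa})\,\phi(u_1)\cdots\phi(u_{d_\kappa}),
\]
possibly including counterterms. The couplings $g_\kappa$ are formal
variables, and all numerical factors are absorbed in the kernels
$\nu_\kappa$. We take Feynman graphs in the numbered form in which Wick's
theorem delivers them.

\begin{dfn}
A \emph{diagram} $\gamma$ has vertices $1,\dots,N$, where $N\ge1$, and $n\ge0$
external points, labeled $x_1,\dots,x_n$. Each vertex is assigned an
interaction term $\kappa$ and has $d_\kappa$ numbered \emph{slots}. The slots
and external points are partitioned into pairs, the \emph{edges}. The
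\emph{value} $w(\gamma)$ is the product of $g_\kappa\nu_\kappa$ for each
vertex and $G_F$ for each edge, integrated over the variables of the slots.
\end{dfn}

The value does not depend on how the vertices are numbered. An edge is
\emph{internal} if it joins two slots. A \emph{bridge} is an internal edge
that lies on no cycle, and $b(\gamma)$ is the number of bridges. In a
connected diagram the bridges are the internal edges whose removal
disconnects it. Thus a connected diagram is 1PI exactly when $b(\gamma)=0$.

Let $\Gamma_N(x_1,\dots,x_n)$ be the set of connected diagrams with $N$
vertices and the given labels. The connected and 1PI $n$-point functions are
\begin{align*}
 G_c^{(n)}(x_1,\dots,x_n)&=\delta_{n,2}\,G_F(x_1,x_2)
 +\sum_{N\ge1}\frac1{N!}\sum_{\gamma\in\Gamma_N(x_1,\dots,x_n)}w(\gamma),\\
 G_{\mathrm{1PI}}^{(n)}(x_1,\dots,x_n)&=
 \sum_{N\ge1}\frac1{N!}
 \sum_{\substack{\gamma\in\Gamma_N(x_1,\dots,x_n)\\ b(\gamma)=0}}w(\gamma).
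\end{align*}
As in \cite{MeOe:npoint}, both carry propagators on their external legs.
Collecting diagrams that differ only in their numbering gives the usual
Feynman graphs with their usual weights \cite{ItZu:qft}.

These expressions are formal power series in the couplings, and each
monomial receives finitely many diagrams. If the set of labels is finite,
the integrals are finite sums. In general they are regularized or read
formally, as in \cite{MeOe:npoint}. The proof only regroups the factors of a
diagram and applies (\ref{eq:inv}) to one edge.

\subsection{Field operator algebra and coproduct}

Let $V$ be the vector space spanned by the $\phi(x)$ and let
$\SV=\bigoplus_{n\ge0}V^n$ be its symmetric algebra, with unit $\one$. Given
labels $x_1,\dots,x_n$ and a subset $I\subseteq\{1,\dots,n\}$, put
$\phi_I:=\prod_{i\in I}\phi(x_i)$. The coproduct is the linear map
$\Delta:\SV\to\SV\tens\SV$ with
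\[
 \Delta(\phi(x_1)\cdots\phi(x_n))=\sum_{I\sqcup J=\{1,\dots,n\}}
 \phi_I\tens\phi_J .
\]
The sum is over ordered pairs $(I,J)$, and either set may be empty.

A family of symmetric $n$-point functions is the same as a linear form on
$\SV$. We write $\sigma$ and $\tau$ for the forms that take the values
$G_c^{(n)}(x_1,\dots,x_n)$ and $G_{\mathrm{1PI}}^{(n)}(x_1,\dots,x_n)$ on
$\phi(x_1)\cdots\phi(x_n)$. The free propagator defines a form $\sigma^0$,
with $\sigma^0(\phi(x)\phi(y))=G_F(x,y)$ and $\sigma^0=0$ on $V^n$ for
$n\ne2$. Tensor products of forms are given by
$(\alpha\tens\beta)(a\tens a')=\alpha(a)\beta(a')$.

\section{Connected and 1PI $n$-point functions}
\label{sec:conn1pi}

The statement involves the following maps from \cite{MeOe:npoint}. Define
$Q:\SV\to\SV\tens\SV$ by
\[
 Q(a):=\frac12\,R\cdot\Delta(a),\qquad
 R:=\int\xd y\,\xd z\,G_F^{-1}(y,z)\,\phi(y)\tens\phi(z).
\]
On $\SV^{\tens k}$ put $Q_i:=\id^{\tens i-1}\tens Q\tens\id^{\tens k-i}$. Then
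$\Lambda^k:\SV\to\SV^{\tens k+1}$ is given by
\begin{equation}
 \Lambda^0:=\id,\qquad
 \Lambda^k:=\frac1k\sum_{i=1}^kQ_i\circ\Lambda^{k-1}.
\label{eq:lambda}
\end{equation}

\begin{thm}[Mestre and Oeckl]
\label{thm:main}
The connected and 1PI $n$-point functions are related by
\begin{equation}
 \sigma=\sigma^0+\sum_{k=1}^\infty\sigma^k,\quad\text{where}\quad
 \sigma^k:=\tau^{\tens k}\circ\Lambda^{k-1}\quad(k\ge1).
\label{eq:main}
\end{equation}
Moreover, for $k\ge1$, $\sigma^k$ is the contribution of the connected
diagrams with exactly $k-1$ bridges.
\end{thm}

The term $\sigma^0$ concerns only the $2$-point function. In
\cite{MeOe:npoint} it is drawn in Figure~2 but left out of the displayed
formula. The authors restore it in \cite[Theorem~5]{MeOe:review}.

For the proof we introduce the form
\[
 \omega_t(\phi(x_1)\cdots\phi(x_n)):=\sum_{N\ge1}\frac1{N!}
 \sum_{\gamma\in\Gamma_N(x_1,\dots,x_n)}t^{b(\gamma)}\,w(\gamma).
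\]
It is a polynomial in $t$ at each order in the couplings. By definition,
\begin{equation}
 \omega_0=\tau,\qquad\omega_1=\sigma-\sigma^0.
\label{eq:ends}
\end{equation}

\begin{lem}
\label{lem:cut}
$\partial_t\omega_t=(\omega_t\tens\omega_t)\circ Q$.
\end{lem}

\begin{proof}
On $a=\phi(x_1)\cdots\phi(x_n)$ the claim reads
\begin{equation}
 2\,\partial_t\omega_t(a)=\sum_{I\sqcup J}\int\xd y\,\xd z\;
 \omega_t(\phi_I\,\phi(y))\;G_F^{-1}(y,z)\;\omega_t(\phi(z)\,\phi_J).
\label{eq:cut}
\end{equation}
The left side is the sum of $t^{b(\gamma)-1}w(\gamma)/N!$ over connected
diagrams $\gamma$ with one bridge marked and oriented. Cut this bridge, and
attach its tail and head to new external points $y$ and $z$. This gives
connected diagrams $\gamma_1$ and $\gamma_2$, with external points $I,y$ and
$z,J$. Renumber their $N_1$ and $N_2$ vertices in increasing order. No cycle
uses the cut edge, so $b(\gamma)-1=b(\gamma_1)+b(\gamma_2)$. By
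(\ref{eq:inv}),
\begin{equation}
 w(\gamma)=\int\xd y\,\xd z\;w(\gamma_1)\,G_F^{-1}(y,z)\,w(\gamma_2).
\label{eq:glue}
\end{equation}

Conversely, take any $I,J,\gamma_1,\gamma_2$ from the right side of
(\ref{eq:cut}). The points $y$ and $z$ are paired with slots, since both
diagrams are connected and have a vertex. Joining these slots restores the
oriented bridge. It remains to choose which $N_1$ of the $N=N_1+N_2$ vertex
numbers belong to $\gamma_1$. The $\binom N{N_1}$ choices turn $1/N!$ into
$1/(N_1!\,N_2!)$, which is the coefficient on the right side.
\end{proof}

\begin{lem}
\label{lem:taylor}
For every $k\ge1$,\quad
$\partial_t^{\,k-1}\omega_t=(k-1)!\;\omega_t^{\tens k}\circ\Lambda^{k-1}$.
\end{lem}

\begin{proof}
The case $k=1$ is trivial. By Lemma~\ref{lem:cut}, differentiating the $i$th
factor of $\omega_t^{\tens k}$ gives $\omega_t^{\tens k+1}\circ Q_i$. The
product rule and (\ref{eq:lambda}) therefore give the induction step,
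\[
 \partial_t\bigl(\omega_t^{\tens k}\circ\Lambda^{k-1}\bigr)
 =\omega_t^{\tens k+1}\circ\sum_{i=1}^kQ_i\circ\Lambda^{k-1}
 =k\,\omega_t^{\tens k+1}\circ\Lambda^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:taylor} at $t=0$, the coefficient of $t^{k-1}$ in
$\omega_t$ is $\tau^{\tens k}\circ\Lambda^{k-1}$. Set $t=1$ and use
(\ref{eq:ends}).
\end{proof}

We have made no assumption on $0$- and $1$-point functions. In
\cite{MeOe:npoint} the $1$-point functions are assumed to vanish, and
$\sigma(\one)$ and $\tau(\one)$ are set to zero by convention. Formula
(\ref{eq:main}) holds with this convention too. Indeed, for $k\ge2$ every
tensor factor of $\Lambda^{k-1}(a)$ contains a field operator, so the value
$\tau(\one)$ enters only $\sigma^1(\one)$. Also, $\Lambda^{k-1}(\one)$ has only
$2k-2$ field operators in its $k$ factors. Some factor thus lies in $V$,
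whence $\sigma^k(\one)=0$ for $k\ge2$.

\section{Further recursion relations}
\label{sec:recrel}

The second recursion of Mestre and Oeckl \cite[Proposition~12]{MeOe:npoint}
is now immediate.

\begin{prop}
For $k\ge2$,
\[
 \sigma^k=\frac1{k-1}\sum_{i=1}^{k-1}(\sigma^i\tens\sigma^{k-i})\circ Q .
\]
\end{prop}

\begin{proof}
Compare the coefficients of $t^{k-2}$ in Lemma~\ref{lem:cut}.
\end{proof}

The corresponding identity for the maps $\Lambda^k$
\cite[Lemma~13]{MeOe:npoint} is another instance of the product rule.

\begin{lem}
For $k\ge2$,
\[
 \Lambda^{k-1}=\frac1{k-1}\sum_{i=1}^{k-1}
 (\Lambda^{i-1}\tens\Lambda^{k-i-1})\circ Q .
\]
\end{lem}

\begin{proof}
Let $D$ act on each $\SV^{\tens m}$ as $Q_1+\dots+Q_m$. It is a derivation
with respect to $\tens$, and $\Lambda^m=D^m/m!$ on $\SV$. By the Leibniz
formula, $D^m/m!=\sum_{p+q=m}\Lambda^p\tens\Lambda^q$ on $\SV\tens\SV$. Insert
this into $(k-1)\Lambda^{k-1}=\bigl(D^{k-2}/(k-2)!\bigr)\circ Q$.
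\end{proof}

\section{Extensions and applications}
\label{sec:ext}

\subsection{Tree level contributions}

Call a connected diagram without cycles a tree diagram. In the proof of
Lemma~\ref{lem:cut}, $\gamma$ is a tree diagram exactly when $\gamma_1$ and
$\gamma_2$ are. Hence the whole argument may be restricted to tree diagrams.
Those with $k$ vertices have $k-1$ bridges. Writing $\tau_T$ for the
contribution of the tree diagrams with one vertex, we obtain the following.

\begin{cor}
\label{cor:treelevel}
The tree diagrams with $k$ vertices contribute
$\tau_T^{\tens k}\circ\Lambda^{k-1}$ to $\sigma$.
\end{cor}

Since the interaction is arbitrary, this also yields the weights found in
\cite{MeOe:npoint}. For a tree with unnumbered vertices and labeled external
legs, let $s$ be the number of its automorphisms that fix the external legs.

\begin{cor}
\label{cor:trees}
Let $\alpha$ be any linear form on $\SV$. Then
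$(\alpha^{\tens k}\circ\Lambda^{k-1})(\phi(x_1)\cdots\phi(x_n))$ is the sum
over all trees with $k$ unnumbered vertices and external legs
$x_1,\dots,x_n$. Each tree is evaluated with $\alpha$ at its vertices and
$G_F^{-1}$ on its internal edges, and has weight $1/s$.
\end{cor}

\begin{proof}
Take one interaction term of each degree $d\ge0$. Let its kernel be $1/d!$
times the $d$-point function of $\alpha$, with $G_F^{-1}$ applied to every
argument. For fixed $k$ and $n$ there are finitely many tree diagrams, so we
may set the couplings to $1$. Then $\tau_T=\alpha$, and each internal edge
carries $G_F^{-1}G_FG_F^{-1}=G_F^{-1}$. A tree has $k!/s$ distinct vertex
numberings. For each of them, the edges at a vertex of valence $d$ can be
assigned to its slots in $d!$ ways. These factors cancel $1/k!$ and the
$1/d!$, leaving $1/s$. Now apply Corollary~\ref{cor:treelevel}.
\end{proof}

If all valences are at least two, every leaf of the tree carries an external
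leg. An automorphism then fixes all leaves and hence all paths between them,
so $s=1$. Taking $\alpha=\tau$, with vanishing $0$- and $1$-point functions,
we recover from Theorem~\ref{thm:main} the familiar sum over trees with 1PI
vertices, which is the starting point of \cite{MeOe:npoint}.

\subsection{Modified 1PI functions}

Assume that the $1$-point functions vanish. Let $\hat\tau$ be zero on $V^n$
for $n\le2$. For $n\ge3$ let it be given by the 1PI functions with the
connected propagator $G_c^{(2)}$ on their legs. It is standard
\cite{ItZu:qft} that $G_c^{(n)}$, for $n\ge3$, is the sum over trees with
$\hat\tau$ at the vertices and $(G_c^{(2)})^{-1}$ on the internal edges.
Corollary~\ref{cor:trees} holds for any invertible symmetric propagator. If
$\hat\Lambda^k$ is defined with $G_c^{(2)}$ in place of $G_F$, it therefore
gives $\sigma=\sum_{k\ge1}\hat\tau^{\tens k}\circ\hat\Lambda^{k-1}$ on $V^n$
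for $n\ge3$.

\subsection{Fermions}
\label{sec:fermions}

Now let $V$ be $\mathbb{Z}_2$-graded. Then $\SV$ is the graded symmetric
algebra, and its tensor powers are multiplied with the usual sign rule. The
propagator is graded symmetric and pairs only fields of equal parity, and
the interaction terms are even. The coproduct becomes
$\Delta(a)=\sum\varepsilon_{I,J}\,\phi_I\tens\phi_J$, where the sign is that
of the reordering $a=\varepsilon_{I,J}\,\phi_I\phi_J$.

To evaluate a diagram, write down the word consisting of the external fields
followed by the monomials of the vertices. Reorder it, with signs, until the
two ends of each edge are adjacent. Then replace each such pair
$\phi(u)\phi(v)$ by $G_F(u,v)$. The vertex monomials are even, so their
position in the word is immaterial.

Theorem~\ref{thm:main} holds without change. Since $\omega_t$ and $Q$ are
even, no signs arise in Lemma~\ref{lem:taylor}, and only
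Lemma~\ref{lem:cut} needs checking. In $R$ the fields $\phi(y)$ and $\phi(z)$
have equal parity, so
\[
 (\phi(y)\tens\phi(z))\cdot(\phi_I\tens\phi_J)
 =\phi_I\,\phi(y)\tens\phi(z)\,\phi_J .
\]
Thus each summand of (\ref{eq:cut}) acquires just the factor
$\varepsilon_{I,J}$. We must see that the right side of (\ref{eq:glue})
acquires the same factor. Let $M_1$ and $M_2$ be the products of the vertex
monomials of $\gamma_1$ and $\gamma_2$. The words of $\gamma$, $\gamma_1$ and
$\gamma_2$ can be written as
\[
 \varepsilon_{I,J}\,(\phi_IM_1)(M_2\phi_J),\qquad
 (\phi_IM_1)\,\phi(y),\qquad \phi(z)\,(M_2\phi_J).
\]
Reorder $\phi_IM_1$ into adjacent pairs followed by the tail $\phi(u)$ of the
bridge. Reorder $M_2\phi_J$ into its head $\phi(v)$ followed by adjacent
pairs. These two reorderings evaluate all three words, so they contribute
the same signs to both sides of (\ref{eq:glue}). What remains is
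$\varepsilon_{I,J}\,G_F(u,v)$ for $\gamma$, and $G_F(u,y)$ and $G_F(z,v)$ for
the two pieces. Equation (\ref{eq:inv}) finishes the check.

\section{Conclusions}
\label{sec:concl}

The formula of Mestre and Oeckl is a Taylor expansion in a parameter that
counts bridges, and each ingredient of their recursion has a direct origin.
The coproduct distributes the external points over the two sides of a
bridge, $R$ repairs the cut, and $1/2$ accounts for the two orientations.
The sum over $i$ is the product rule, and the factors $1/k$ build up the
factorial in Taylor's formula. The only combinatorial input is that a
connected diagram with an oriented bridge is an ordered pair of connected
diagrams, each with one extra leg.

\end{document}
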